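\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Products of orbits, flat Mackey functors and a K\"unneth theorem for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\ul}{\underline}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
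\newtheorem{rec}[subsection]{Recollection}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact Lie groups whose projective Mackey functors are flat, and those whose projective Mackey functors are closed under the box product. Lewis showed that both properties can fail; we prove that each of them holds if and only if the group is finite or a torus. By deciding when products of orbits split stably, we obtain the corresponding classification over every subring of $\Q$. We deduce a K\"unneth spectral sequence for tori and, away from the order of the component group, for their finite extensions. Over $\Q$ the two properties part ways: every rational Mackey functor is flat, but projectives are closed under the box product only when the identity component is abelian.
\end{abstract}

\section{Introduction}

Mackey functors are the abelian groups of equivariant stable homotopy theory, and for a finite group they play the part convincingly. They have a tensor product, the \emph{box product} $\bx$, and there are enough projectives. Anyone who wants to derive the box product will soon call on two further facts:
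\begin{enumerate}
\item every projective Mackey functor is flat, and
\item the box product of two projective Mackey functors is projective.
\end{enumerate}
Both hold because a product of orbits is a disjoint union of orbits and because orbits are self-dual. These features of finite groups underlie the universal coefficient and K\"unneth spectral sequences of Lewis and Mandell \cite{LM06}.

Mackey functors and their box product make equally good sense for a compact Lie group $G$ \cite{LMM81, Lew98}, but a product of orbits is now a manifold with an interesting $G$-action. Lewis discovered in \cite{Lew99} that (1) and (2) can both fail, for instance for the orthogonal groups and for other families of classical groups, and he pointed to this as an obstacle to equivariant K\"unneth formulae. A similar failure occurs for global Mackey functors; see \cite{Lew99} and \cite[\S 4.2]{Sch18}. These examples raise the problem of finding exactly which compact Lie groups have the two properties, which to our knowledge has remained open. In this paper we solve it: each of (1) and (2) holds if and only if $G$ is finite or a torus.

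One might have expected every abelian group to qualify, so let's look at a small example. Take $G = S^1 \times \{1, \sigma\}$, let $H$ be generated by $(1, \sigma)$ and let $K$ be generated by $(-1, \sigma)$. Then $G/H$ is a circle, on which $K$ acts by a half turn. If $P_H$ is the projective Mackey functor represented by $G/H$, this gives
\[(P_H \bx M)(K) \cong M(e)/(1 - \sigma).\]
The right side is not an exact functor of $M$, and so $P_H$ is not flat. The trouble here goes away once we invert $2$. For $SO(3)$, on the other hand, a cyclic group of any prime order $p$ rotates the sphere $SO(3)/SO(2)$ with two fixed points, and the extra fixed point contributes the cokernel of a transfer. This causes trouble at every prime.

It turns out that these two mechanisms account for every failure of flatness. Working over a subring $R$ of $\Q$, we call the pair $(G,R)$ \emph{tame} if $G$ is finite, or if the identity component of $G$ is a torus whose index is invertible in $R$. We'll show that (2) is equivalent to tameness, and that (1) holds exactly when $(G,R)$ is tame or $R = \Q$. Tameness is also equivalent to a homotopical statement: the product of any two orbits is stably a retract of a sum of shifted orbits. This is just what a K\"unneth theorem needs.

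We claim no novelty for finite groups or for the individual groups treated in \cite{Lew99}. Our tools are classical: tom Dieck's theory of the Burnside ring \cite{tD75}, and the method of splitting by Burnside idempotents, which goes back to Dress \cite{Dre69} and is applied to $G$-spectra in \cite[Appendix A]{GM95}. Our rational argument is in the spirit of Greenlees's analysis of rational Mackey functors \cite{Gre98}.

In Section \ref{sec:mack}, we fix our conventions and state the classification, Theorem \ref{thm:main}. In Section \ref{sec:split}, we split products of orbits in the tame case (Proposition \ref{prop:split}) and construct the K\"unneth spectral sequence (Theorem \ref{thm:kun}). Section \ref{sec:obs} produces counterexamples for all the other groups. The short Section \ref{sec:rat} shows that rational Mackey functors are flat, relying on one lemma about Burnside rings whose proof is given in Appendix \ref{app:exact}.

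\section{Mackey functors and split spectra}\label{sec:mack}

Throughout, $G$ is a compact Lie group with identity component $G_0$ and component group $F = G/G_0$. Subgroups are closed, and $W_G L = N_G L/L$ is the Weyl group of $L$. We fix a subring $R \subseteq \Q$ and work in the category $\Sp^G_R$ of $R$-local genuine $G$-spectra, with unit $\bS$. We write $[-,-]$ for homotopy classes of maps, $D$ for the dual, and $\bS[X]$ for the $R$-localization of $\Sigma^\infty_+ X$. Closed smooth $G$-manifolds are finite $G$-CW complexes \cite{Ill83}.

\begin{dfn}
A \emph{Mackey functor} is an additive contravariant functor $M$ to $R$-modules from the full subcategory of the homotopy category of $\Sp^G_R$ spanned by the objects $\bS[G/L]$. We abbreviate $M(\bS[G/L])$ to $M(L)$, and we write $P_L$ for the functor represented by $\bS[G/L]$.
\end{dfn}

The projective Mackey functors are the summands of sums of the $P_L$. Every $G$-spectrum $E$ has a Mackey functor $\ul\pi_0 E$, and every Mackey functor $M$ has an Eilenberg--Mac Lane spectrum $HM$, which represents Bredon cohomology \cite{LMM81}. The box product is
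\[M \bx N = \ul\pi_0(HM \ot HN),\]
and $M$ is \emph{flat} if $M \bx -$ is exact. For connective $E$ and $E'$, we have
\[[E, HM] \cong \Hom(\ul\pi_0 E, M), \qquad \ul\pi_0(E \ot E') \cong \ul\pi_0 E \bx \ul\pi_0 E'.\]
Since $\bS[G/H]$ is connective and dualizable with $\ul\pi_0 \bS[G/H] = P_H$, we get two natural isomorphisms on which the whole paper rests:
\begin{align}
\Hom(P_K \bx P_H, M) &\cong [\bS[G/K \times G/H], HM] \cong H^0_K(G/H; M), \label{eq:hom}\\
(P_H \bx M)(K) &\cong [\bS[G/K] \ot D\bS[G/H], HM] \cong H_0^K(G/H; M). \label{eq:box}
\end{align}
Here $H^0_K(X;M)$ is Bredon cohomology with coefficients in the restriction of $M$ to $K$, and $H_0^K(X;M) = \pi_0^K(\bS[X] \ot HM)$. So projectives are closed under $\bx$ if and only if \eqref{eq:hom} is exact in $M$ for all $H$ and $K$, and projectives are flat if and only if the same is true of \eqref{eq:box}.

\begin{rec}\label{rec}
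We'll use the following standard facts, for which we refer to \cite[Chapters II, III and V]{LMS} and \cite[Chapter 3]{Sch18}.
\begin{enumerate}[(a)]
\item The geometric fixed point functors $\Phi^L$ are symmetric monoidal, preserve colimits and jointly detect equivalences, and $\Phi^L \bS[X] \simeq \bS[X^L]$.
\item $D\bS[G/H] \simeq \Ind_H^G S^{-V}$, where $V$ is the tangent representation of $G/H$ at the identity coset.
\item The transfer $\tr_J^L$ satisfies Frobenius reciprocity, and it vanishes if $W_L J$ is infinite.
\item For an $L$-space $X$, the $R$-module $\pi_0^L \bS[X]$ is generated by the classes $\tr_J^L[x]$, where $W_L J$ is finite and $x \in X^J$.
\item If $E$ is connective, then $\pi_0 \Phi^L E$ is the quotient of $\pi_0^L E$ by the transfers from proper subgroups.
\end{enumerate}
\end{rec}

\begin{dfn}
An object of $\Sp^G_R$ is \emph{split} if it is a retract of a finite direct sum of objects of the form $\Sigma^i \bS[G/L]$ with $i \in \Z$.
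\end{dfn}

Sums, retracts and inductions of split spectra are split.

\begin{lem}\label{lem:exact}
If $Y$ is split, then $M \mapsto [Y, HM]$ is exact.
\end{lem}
\begin{proof}
The group $[\Sigma^i \bS[G/L], HM]$ is $M(L)$ if $i = 0$ and zero otherwise, and a retract of an exact functor is exact.
\end{proof}

\begin{dfn}
The pair $(G,R)$ is \emph{tame} if $G$ is finite, or if $G_0$ is a torus and $|F|$ is invertible in $R$.
\end{dfn}

Here is the classification.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(G,R)$ is tame;
\item $\bS[G/H \times G/K]$ is split for all subgroups $H$ and $K$;
\item the box product of any two projective Mackey functors is projective.
\end{enumerate}
Moreover, every projective Mackey functor is flat if and only if $(G,R)$ is tame or $R = \Q$.
\end{thm}
\begin{proof}
We assemble the results of the next three sections. Suppose $(G,R)$ is tame. By Proposition \ref{prop:split}, condition (ii) holds and $\bS[G/K] \ot D\bS[G/H]$ is split, so projectives are flat by \eqref{eq:box} and Lemma \ref{lem:exact}. Condition (ii) implies (iii) by \eqref{eq:hom} and the same lemma. If $R = \Q$, projectives are flat by Theorem \ref{thm:rat}.

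Now suppose $(G,R)$ is not tame. If $R \neq \Q$, then Proposition \ref{prop:fail} shows that both (iii) and flatness fail. If $R = \Q$, then $G_0$ is nonabelian, and (iii) fails by Proposition \ref{prop:torus}.
\end{proof}

\begin{exa}
The pair $(G, \Z)$ is tame exactly when $G$ is finite or a torus. The pair $(O(2), R)$ is tame exactly when $2$ is invertible in $R$. The pair $(SO(3), R)$ is never tame.
\end{exa}

\section{Splitting products of orbits}\label{sec:split}

\begin{prop}\label{prop:split}
If $(G,R)$ is tame, then split spectra are closed under tensor products and duals.
\end{prop}

We have to show that $\bS[G/H \times G/K]$ and $D\bS[G/H]$ are split. For finite $G$ this is clear, so until the proof is complete we'll assume that $T = G_0$ is a torus and that $|F|$ is invertible in $R$.

Because $|F|$ is invertible, counting fixed points identifies $A(F) \ot R$ with a product of copies of $R$, one for each conjugacy class of subgroups $B \leq F$ \cite{Dre69}. Let $e_B$ be the idempotent belonging to $B$, inflated to an element of $\pi_0^G \bS$. Then $\Phi^L e_B$ is $1$ if the image of $L$ in $F$ is conjugate to $B$, and $0$ otherwise. We write $\epsilon = e_F$.

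\begin{dfn}
A subgroup $L \leq G$ is \emph{full} if it maps onto $F$.
\end{dfn}

By Recollection \ref{rec}(a), a map $E \to E'$ which is an equivalence on $\Phi^L$ for every full $L$ induces an equivalence $\epsilon E \simeq \epsilon E'$. In particular, $\epsilon\bS[G/H]$ and its dual $\epsilon D\bS[G/H]$ vanish unless $H$ is full.

\begin{lem}\label{lem:dual}
$\epsilon D\bS[G/H]$ is split.
\end{lem}
\begin{proof}
We may assume that $H$ is full. The tangent representation $V$ of $G/H$ is a quotient of the Lie algebra of $T$, so $H$ acts on it through $F$. Write $V = \mathbb{R}^d \oplus V'$ with $(V')^F = 0$. The inclusion $S^0 \to S^{V'}$ is an equivalence on $L$-fixed points for each full $L \leq H$. Therefore the resulting map $S^{-V} \to S^{-d}$ of $H$-spectra becomes an equivalence after we apply the restriction of $\epsilon$. Inducing up to $G$ and using Recollection \ref{rec}(b), we find that
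\[\epsilon D\bS[G/H] \simeq \Sigma^{-d} \epsilon \bS[G/H]. \qedhere\]
\end{proof}

The next lemma is the heart of the matter. Although a product of orbits can have a complicated stratification by isotropy, $\epsilon$ sees only its deepest strata, and these don't meet one another.

\begin{lem}\label{lem:prod}
$\epsilon\bS[G/H \times G/K]$ is split.
\end{lem}
\begin{proof}
We may assume that $H$ and $K$ are full. Then $T \cap H$ and $T \cap K$ are normal in $G$, and $Z = G/H \times G/K$ is a torsor under the torus
\[U = T/(T \cap H) \times T/(T \cap K).\]
The group $F$ acts on $U$ by automorphisms, and $g(uz) = (\bar g u)(gz)$, where $\bar g$ is the image of $g$ in $F$. The stabilizer of every point of $Z$ meets $T$ in the same subgroup $A = T \cap H \cap K$.

Let $Z' \subseteq Z$ be the set of points with full stabilizer. If $L \subseteq L'$ are two full stabilizers, then $L' = L(L' \cap T) = LA = L$. So if $L$ is a full stabilizer, then every point of $Z^L$ has stabilizer exactly $L$. Since $Z$ has finitely many orbit types, $Z'$ is a finite disjoint union of closed $G$-submanifolds
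\[Y = G \cdot Z^L \cong G/L \times_W Z^L, \qquad W = W_G L,\]
one for each conjugacy class of full stabilizers. The inclusion $Z' \subseteq Z$ is a bijection on the fixed points of any full subgroup, so $\epsilon\bS[Z'] \simeq \epsilon\bS[Z]$. It's therefore enough to show that each $\bS[Y]$ is split.

First we identify $W$. As $L$ is full, $N_G L = L(N_G L \cap T)$. An element $t \in T$ normalizes $L$ if and only if $t l t^{-1} l^{-1}$ lies in $L \cap T = A$ for all $l \in L$. Thus
\[W \cong (T/A)^F.\]
The norm map $T/A \to (T/A)^F$ has connected image, and on $(T/A)^F$ it is the $|F|$th power map. So the finite abelian group $\Gamma = W/W_0$ is killed by $|F|$, and its order is invertible in $R$.

Next, $Z^L$ is a torsor under $U^F$, and $W$ acts on it freely, by translations, through the diagonal embedding $T/A \to U$. The subtorus $W_0$ has a complement in the identity component of $U^F$. Hence $Z^L \cong W_0 \times C$ as a $W_0$-space, where $C$ is a finite disjoint union of tori. It follows that
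\[\widetilde Y := G/L \times_{W_0} Z^L \cong G/L \times C.\]
The suspension spectrum of a torus is a finite sum of spheres, so $\bS[\widetilde Y]$ is split.

Finally, $\Gamma$ acts on $\widetilde Y$ by $G$-maps. Since $W$ acts freely on $Z^L$, we have
\[\widetilde Y^J = (G/L)^J \times_{W_0} Z^L, \qquad Y^J = (G/L)^J \times_W Z^L\]
for each $J \leq G$, and so $Y^J$ is the quotient of $\widetilde Y^J$ by a free action of $\Gamma$. This says that $Y \simeq \widetilde Y_{h\Gamma}$ as $G$-spaces. Therefore $\bS[Y] \simeq \bS[\widetilde Y]_{h\Gamma}$, which is a retract of $\bS[\widetilde Y]$ because $|\Gamma|$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $E$ be either $\bS[G/H \times G/K]$ or $D\bS[G/H]$. It suffices to show that each summand $e_B E$ is split. Let $G_B \leq G$ be the preimage of $B$. In $A(F) \ot R$ we have
\[e_B \cdot [F/B] = |W_F B| \, e_B,\]
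and the inflation of $[F/B]$ is a composite $\bS \to \bS[G/G_B] \to \bS$. Since $|W_F B|$ is invertible, $e_B E$ is a retract of
\[\bS[G/G_B] \ot e_B E \simeq \Ind_{G_B}^G \Res^G_{G_B}(e_B E).\]
Now $G_B$ again satisfies our hypotheses, and the restriction of $e_B$ is the idempotent $\epsilon$ for $G_B$. As $G_B$ is open in $G$, each $G$-orbit is a finite disjoint union of $G_B$-orbits. So Lemmas \ref{lem:dual} and \ref{lem:prod}, applied to $G_B$, show that $\Res(e_B E)$ is split. Hence so is $e_B E$.
\end{proof}

With this in hand, the usual construction of a K\"unneth spectral sequence goes through; compare \cite{LM06} and \cite{Del14} for finite groups.

\begin{dfn}
Let $(G,R)$ be tame, and let $\mathcal{S}$ be the homotopy category of split spectra. A \emph{graded Mackey functor} is an additive presheaf on $\mathcal{S}$. By Proposition \ref{prop:split}, $\mathcal{S}$ is symmetric monoidal, so graded Mackey functors carry a Day convolution product $\boxtimes$, whose left derived functors we denote by $\Tor_s$. For a $G$-spectrum $X$, let $hX = [-, X]$.
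\end{dfn}

Thus $hX$ consists of the groups $\pi_t^L X$ together with all the stable operations relating them.

\begin{thm}\label{thm:kun}
Let $(G,R)$ be tame and let $X, Y \in \Sp^G_R$. For each $L \leq G$, there is a strongly convergent spectral sequence
\[E^2_{s,t} = \Tor_s(hX, hY)(\Sigma^t \bS[G/L]) \Longrightarrow \pi^L_{s+t}(X \ot Y).\]
\end{thm}
\begin{proof}
If $P$ is split, then so is $DP$, and for any graded Mackey functor $N$ we have
\[(hP \boxtimes N)(-) \cong N(- \ot DP),\]
since both sides preserve colimits in $N$ and they agree on representables. So the natural map $hP \boxtimes hY \to h(P \ot Y)$ is an isomorphism. Split spectra are compact, so this remains true when $P$ is any sum of shifted orbits.

Put $X_0 = X$. Given $X_s$, choose a map $Q_s \to X_s$ from a sum of shifted orbits which is surjective on $h$, and let $X_{s+1}$ be its cofiber. Then the functors $h(\Sigma^{-s} Q_s)$ form a projective resolution of $hX$. The maps $X_s \to X_{s+1}$ vanish on $h$, so the colimit of the $X_s$ is zero. The fibers of the maps $X \to X_{s+1}$, for $s \geq 0$, therefore form an exhaustive increasing filtration of $X$ with layers $Q_s$. Tensoring this filtration with $Y$ gives a strongly convergent spectral sequence whose $E^1$ term is $h(\Sigma^{-s} Q_s) \boxtimes hY$, and whose first differential is induced by that of the resolution.
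\end{proof}

\section{Obstructions from cyclic subgroups}\label{sec:obs}

We now show that tameness is necessary. All of our test objects will be made from the following family.

\begin{exa}
The assignment $\bS[G/L] \mapsto \pi_0^e \bS[G/L] = H_0(G/L; R)$ is an additive functor to $R[F]$-modules. So each $R[F]$-module $V$ gives a Mackey functor
\[\ul V(L) = \Hom_{R[F]}(H_0(G/L; R), V) = V^L.\]
It is torsion-free if $V$ is, and $\ul V(e)$ is $V$ with its given action. For the trivial module $R$, the restriction maps of $\ul R$ are identities, and the transfer between finite subgroups is multiplication by the index.
\end{exa}

\begin{lem}\label{lem:bredon}
Let $K$ be a nontrivial cyclic $p$-group and $K'$ its subgroup of index $p$. Let $X$ be a closed connected $K$-manifold on which $K'$ acts trivially, and let $c$ be the number of components of $X^K$. If $c = 0$, there are natural isomorphisms
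\[H_0^K(X;M) \cong M(K')_K, \qquad H^0_K(X;M) \cong M(K')^K.\]
If $c \geq 1$, there are natural isomorphisms
\begin{align*}
H_0^K(X;M) &\cong M(K) \oplus \coker(\tr_{K'}^K)^{\oplus (c-1)},\\
H^0_K(X;M) &\cong M(K) \oplus \ker(\res_{K'}^K)^{\oplus (c-1)}.
\end{align*}
\end{lem}
\begin{proof}
Consider the category of pairs consisting of an orbit $K/J$ and a component of $X^J$. Since $K$ is finite, $H_0^K(X;M)$ is the colimit of the groups $M(J)$ over this category, formed along transfers, and $H^0_K(X;M)$ is their limit, formed along restrictions. Each proper subgroup $J$ lies in $K'$ and has $X^J = X$. The pair $(K/J, X)$ therefore maps to $(K/K', X)$, uniquely up to an automorphism of the target, and by cofinality we may discard the pairs with $J$ smaller than $K'$.

What's left is one object with automorphism group $K/K'$, mapping uniquely to each of $c$ further objects. If $c = 0$, we get coinvariants and invariants. Otherwise, we get the pushout of $c$ copies of $M(K)$ along the transfer and the fiber product of $c$ copies of $M(K)$ along the restriction. Singling out one copy gives the stated formulae.
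\end{proof}

\begin{lem}\label{lem:config}
Let $p$ be a prime and suppose that $\dim G > 0$. Suppose also that $G_0$ is nonabelian or that $p$ divides $|F|$. Then there are a nontrivial cyclic $p$-subgroup $K \leq G$, a subgroup $H \leq G$ and a $K$-invariant component $X$ of $G/H$ such that one of the following holds:
\begin{enumerate}[(A)]
\item $K'$ acts trivially on $X$, and $X^K$ has at least two components;
\item $K$ has order $p$, embeds in $F$ and acts freely on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $G_0$ is nonabelian, and let $T$ be a maximal torus. Elements of $p$-power order are dense in $T$, so one of them is not central in $G_0$. Passing to a power, we find such an element $k$ for which $k^p$ is central in $G_0$. Take $K = \langle k \rangle$, $H = T$ and $X = G_0/T$. Then $K'$ acts trivially on $X$.

Let $C$ be the identity component of the centralizer of $k$. At a point $x \in X^K$, the surjection $\operatorname{Lie}(G) \to T_x X$ is $K$-equivariant, so it is surjective on $K$-invariants. Thus the $C$-orbits in $X^K$ are open. If $X^K$ were connected, it would equal $C/T$. But $nT \in X^K$ for every $n \in N_{G_0}T$, so $C$ and $G_0$ would have the same Weyl group. Every reflection in a Weyl group comes from a root, so they would have the same roots, and $k$ would be central in $G_0$. Hence (A) holds.

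Now suppose that $G_0 = T$ is a torus, and let $\sigma \in F$ have order $p$. The closed subgroup generated by a lift of $\sigma$ is the product of a torus and a finite abelian group, so $\sigma$ has a lift $k$ of $p$-power order.

If $\sigma$ acts nontrivially on $T$, let $S$ be the identity component of $T^\sigma$, and take $K = \langle k \rangle$ and $H = KS$. The component $X = TH/H$ is the torus $T/K'S$, on which $k$ acts by the automorphism induced by $\sigma$. In particular, $K'$ acts trivially. The Lie algebra of $X$ is nonzero and has no $\sigma$-fixed vectors, so the characteristic polynomial of $\sigma$ on it is $(1 + x + \cdots + x^{p-1})^r$ for some $r \geq 1$. Then $X^K$ is the kernel of the isogeny $1 - \sigma$, which consists of $\det(1 - \sigma) = p^r$ points. Again (A) holds.

If $\sigma$ acts trivially on $T$, we may multiply $k$ by a $p$th root of $k^{-p}$ in $T$ to arrange that $k$ has order $p$. Choose $t \in T$ of order $p$, and take $K = \langle k \rangle$ and $H = \langle kt \rangle$. Then $X = TH/H \cong T$, and $k$ acts on it as translation by $t^{-1}$. So (B) holds.
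\end{proof}

\begin{prop}\label{prop:fail}
Suppose that $(G,R)$ is not tame and $R \neq \Q$. Then there are subgroups $H, K \leq G$ such that $P_K \bx P_H$ is not projective. Moreover, there are a prime $p$ and a torsion-free Mackey functor $M$ such that $P_H \bx M$ has nonzero $p$-torsion; in particular, $P_H$ is not flat.
\end{prop}
\begin{proof}
We can choose a prime $p$, not invertible in $R$, to which Lemma \ref{lem:config} applies. Let $K$, $H$ and $X$ be as in that lemma. By \eqref{eq:hom} and \eqref{eq:box}, the functors $H^0_K(X;M)$ and $H_0^K(X;M)$ are natural summands of $\Hom(P_K \bx P_H, M)$ and $(P_H \bx M)(K)$ respectively. We'll use Lemma \ref{lem:bredon} to show that the first fails to preserve some epimorphism, and that the second has $p$-torsion for some torsion-free $M$. The latter rules out flatness, since multiplication by $p$ on $M$ is a monomorphism.

In case (A), $H_0^K(X; \ul R)$ has $\coker(\tr_{K'}^K) = R/p$ as a summand. Next, let $N \subseteq \ul R$ be the image of the map $P_{K'} \to \ul R$ classifying $1 \in \ul R(K')$. Since $(G/K')^K$ is empty, Recollection \ref{rec}(d) shows that $P_{K'}(K)$ is generated by transfers from proper subgroups of $K$. So $N(K) \subseteq pR$, while $N(K') = R$. The kernel of $\res^K_{K'}$ is therefore nonzero for $\ul R/N$. It is zero for $\ul R$, and so $H^0_K(X;-)$ does not preserve the epimorphism $\ul R \to \ul R/N$.

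In case (B), $R[F]$ is free as an $R[K]$-module. If $I \subseteq R[F]$ is the augmentation ideal, the long exact sequence in group homology embeds $H_1(K;R) = R/p$ in
\[I_K = H_0^K(X; \ul I).\]
Next, let $N$ be the image of the augmentation $\ul{R[F]} \to \ul R$, so that $N(e) = R$. Applying $H^0_K(X;-)$ to the epimorphism $\ul{R[F]} \to N$ gives the map $R[F]^K \to R$, whose image is $pR$.
\end{proof}

This rules out any K\"unneth formula which computes the homotopy of $\bS[G/H] \ot Y$ functorially from that of $Y$.

\begin{cor}
Suppose $R \neq \Q$. Then $(G,R)$ is tame if and only if, whenever a map $f$ of $G$-spectra induces zero on all the groups $\pi_*^L$, so does $\bS[G/H] \ot f$ for every $H$.
\end{cor}
\begin{proof}
In the tame case, this follows from the isomorphism $hP \boxtimes hY \cong h(P \ot Y)$ in the proof of Theorem \ref{thm:kun}. Otherwise, take $H$, $p$ and $M$ from Proposition \ref{prop:fail}, and let $f$ be the Bockstein $H(M/p) \to \Sigma HM$. It vanishes on homotopy groups for degree reasons. But the image of $\bS[G/H] \ot f$ on $\ul\pi_1$ is the kernel of $p$ on $P_H \bx M$, which is nonzero.
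\end{proof}

When $G_0$ is nonabelian, we can let the whole maximal torus act in place of a cyclic subgroup. The resulting obstruction survives rationalization.

\begin{prop}\label{prop:torus}
Suppose $G_0$ is nonabelian, with maximal torus $T$. Then $P_T \bx P_T$ is not projective, for any $R$.
\end{prop}
\begin{proof}
Let $N \subseteq \ul R$ be the sum of the images of the maps $P_L \to \ul R$ classifying $1$, as $L$ runs over the proper subgroups of $T$. The only subgroup of $T$ with finite Weyl group in $T$ is $T$ itself, and $(G/L)^T$ is empty. So $P_L(T) = 0$ by Recollection \ref{rec}(d). Thus $\ul R/N$ has value $R$ at $T$ and vanishes at every proper subgroup of $T$. For the component $X = G_0/T$ of $G/T$, we get
\[H^0_T(X; \ul R) = H^0(X/T; R) = R, \qquad H^0_T(X; \ul R/N) = H^0(X^T; R).\]
Since $X^T = W_{G_0}T$ is a finite set with at least two points, the map between these groups is not surjective. Now apply \eqref{eq:hom}.
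\end{proof}

\section{Rational theory}\label{sec:rat}

It remains to prove flatness over $\Q$. Here we can do better than Theorem \ref{thm:main} requires, because geometric fixed points reduce the question to one about vector spaces.

\begin{dfn}
For a Mackey functor $M$ and a subgroup $L \leq G$, let $M^{\Phi L}$ be the quotient of $M(L)$ by the transfers from proper subgroups of $L$.
\end{dfn}

\begin{lem}\label{lem:phi}
If $R = \Q$, then $M \mapsto M^{\Phi L}$ is exact.
\end{lem}

We postpone the proof to Appendix \ref{app:exact}.

\begin{thm}\label{thm:rat}
Every rational Mackey functor for a compact Lie group is flat.
\end{thm}
\begin{proof}
By Recollection \ref{rec}(e), $\pi_0 \Phi^L E \cong (\ul\pi_0 E)^{\Phi L}$ for connective $E$. Since $\Phi^L$ is symmetric monoidal and preserves connectivity, this gives
\[(M \bx N)^{\Phi L} \cong M^{\Phi L} \ot_\Q N^{\Phi L}.\]
Let $N' \to N$ be a monomorphism, and let $Q$ be the kernel of $M \bx N' \to M \bx N$. By Lemma \ref{lem:phi} and the formula above, $Q^{\Phi L} = 0$ for all $L$. Closed subgroups of $G$ satisfy the descending chain condition, so if $Q$ were nonzero there would be a minimal $L$ with $Q(L) \neq 0$. For this $L$ we would have $Q^{\Phi L} = Q(L)$, a contradiction.
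\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:phi}}\label{app:exact}

Write $A(L) = \pi_0^L \bS$ for the rationalized Burnside ring of $L$. It is spanned by the classes $[L/J] = \tr_J^L(1)$ with $W_L J$ finite. Each subgroup $J' \leq L$ gives a ring homomorphism
\[\phi_{J'} : A(L) \to \Q, \qquad \phi_{J'}[L/J] = \chi\big((L/J)^{J'}\big),\]
and these are compatible with restriction. We'll use tom Dieck's theorem \cite{tD75}, \cite[Chapter V]{LMS} that $A(L)$ is the ring of locally constant $\Q$-valued functions on a compact, totally disconnected Hausdorff space, and that evaluation at each point of this space is one of the $\phi_{J'}$. Consequently every $A(L)$-module is flat, and every maximal ideal of $A(L)$ is the kernel of some $\phi_{J'}$.

Let $I \subseteq A(L)$ be the ideal spanned by the classes $[L/J]$ with $J \neq L$.

\begin{lem}\label{lem:unit}
If $J$ is a proper subgroup of $L$ with $W_L J$ finite, then $\res^L_J(I)$ generates the unit ideal of $A(J)$.
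\end{lem}
\begin{proof}
Given $J' \leq J$, we must find an element of $I$ on which $\phi_{J'}$ is nonzero. Let $S$ be a maximal torus of $W_L J'$, and let $J^+ \leq N_L J'$ be its preimage. A compact manifold with an action of a torus has the same Euler characteristic as its fixed set, so $\phi_{J'} = \phi_{J^+}$ on $A(L)$. The Lie algebra of $W_L J^+$ is
\[(\operatorname{Lie} L/\operatorname{Lie} J^+)^{J^+} = (\operatorname{Lie} W_L J'/\operatorname{Lie} S)^S = 0,\]
so $W_L J^+$ is finite, and
\[\phi_{J'}[L/J^+] = |W_L J^+| \neq 0.\]
It remains to check that $J^+ \neq L$. If $J^+ = L$, then $J'$ is normal in $L$ with quotient a torus. Then $J$ is also normal, and $W_L J = L/J$ is a nontrivial torus, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
We claim that the subgroup of $M(L)$ generated by transfers from proper subgroups is $I \cdot M(L)$. One inclusion holds because $[L/J] \cdot x = \tr_J^L \res_J^L x$. For the other, by Recollection \ref{rec}(c) it's enough to consider $\tr_J^L y$, where $J$ is a proper subgroup with $W_L J$ finite. Use Lemma \ref{lem:unit} to write $1 = \sum_i b_i \res^L_J(a_i)$ with $a_i \in I$ and $b_i \in A(J)$. Frobenius reciprocity gives
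\[\tr_J^L y = \sum_i a_i \tr_J^L(b_i y) \in I \cdot M(L),\]
which proves the claim. Thus $M^{\Phi L} \cong M(L) \ot_{A(L)} A(L)/I$, and this is exact in $M$ because $A(L)/I$ is a flat $A(L)$-module.
\end{proof}

\end{document}
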